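\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Delaunay solutions by reflection]{A short proof of the oscillation and periodicity of singular solutions to the critical biharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $\Delta^2u=u^{\frac{n+4}{n-4}}$ in $\R^n\setminus\{0\}$, $n\ge5$, whose singularity at the origin is not removable. Starting from Lin's symmetry theorem, we give an elementary proof that every such solution other than the homogeneous one $u_s$ crosses $u_s$ infinitely often, and that $|x|^{\frac{n-4}2}u$ is periodic in $\log|x|$. These results are due to Guo, Huang, Wang and Wei and to Frank and K\"onig, respectively. The proof rests on one sign identity and needs neither a priori bounds nor the conserved energy. We also give short proofs of the other two theorems of Guo, Huang, Wang and Wei, on the existence of periodic solutions and on their scalar curvature.
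\end{abstract}

\keywords{Biharmonic equation, critical exponent, Delaunay solutions, reflection, scalar curvature}
\maketitle

\section{Introduction}

This note concerns positive solutions $u\in C^4(\R^n\setminus\{0\})$ of
\begin{equation}\label{pde}
\Delta^2u=u^p\quad\text{in }\R^n\setminus\{0\},\qquad p=\frac{n+4}{n-4},\quad n\ge5.
\end{equation}
We call such a solution \emph{singular} if it has no $C^4$ extension to $\R^n$. Throughout,
\[
a=\frac{n-4}2,\qquad b=\frac n2=a+2,\qquad l=(ab)^{\frac2{p-1}},
\]
so that $a(p-1)=4$. The function $u_s(x)=l|x|^{-a}$ is a singular solution. As in \cite{GHWW,FK}, the starting point is the following theorem of Lin. Apart from textbook facts, it is the only result that we quote.

\begin{thm}[{\cite[Theorem 4.2]{L}}]\label{lin}
A positive solution of \eqref{pde} with a non-removable singularity at $0$ is radially symmetric about $0$.
\end{thm}

For radial $u$, the substitution $v(t)=e^{at}u(e^t)$ turns \eqref{pde} into
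\begin{equation}\label{ode}
v^{(4)}-(a^2+b^2)v''+a^2b^2v=v^p\quad\text{in }\R,
\end{equation}
and $u_s$ into the constant $l$. For the second order equation $-\Delta u=u^{\frac{n+2}{n-2}}$, symmetry was proved in \cite{CGS}, and the phase plane shows that the profiles of singular solutions are periodic. These are the Delaunay solutions. Since the phase space of \eqref{ode} has dimension four, another argument is needed here.

Guo, Huang, Wang and Wei \cite{GHWW} proved three theorems on \eqref{pde}. We reprove all three, each in a somewhat stronger form. The main one is the oscillation theorem.

\begin{thm}\label{osc}
Every singular solution $u$ of \eqref{pde} is radially symmetric, and $v(t)=e^{at}u(e^t)$ is periodic. If $u\not\equiv u_s$, then $u(r)-u_s(r)$ changes sign infinitely many times in $(0,\infty)$.
\end{thm}

Periodicity was left open in \cite{GHWW} and first proved by Frank and K\"onig \cite{FK}. They also showed that the profiles are parametrized, up to translation, by their minimum, which we do not reprove.

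The oscillation proof in \cite{GHWW} combines a test function estimate, the conserved energy, a discussion of four cases for the limits at $\pm\infty$, decay estimates from other papers, and a study of the extrema of $v$. The proof in \cite{FK} first shows that $v$ is bounded, using the energy and the same test function estimate. It then applies van den Berg's uniqueness and energy ordering theorems for bounded solutions \cite{vdB}, and identifies the homoclinic orbit. K\"onig \cite{K} recently treated all orders. He does not use the energy, but starts from previously established bounds $0<c_1\le v\le c_2$. The critical Lane--Emden system is treated in \cite{HJZZ} by planar limit-set theory.

Our proof consists of two lemmas of one-variable calculus. The first says that $v'$ and $(a^2v-v'')'$ have the same sign everywhere. For bounded solutions, comparison arguments and sign relations of this type go back to \cite{AT,BCT,vdB}, and they underlie the symmetry about critical points in \cite{FK,K}. We observe that boundedness is unnecessary: if the signs differed at a point, the odd part of $v$ about that point would blow up in finite time. The second lemma uses this identity and convexity to show that a monotone end of $v$ gives a removable singularity. Neither lemma requires an upper or lower bound on $v$, the energy, a Green function, or knowledge of the regular solutions.

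For the existence theorem, let $T_n>0$ be the unique solution of
\[
\Big(a^2+\frac{\pi^2}{T_n^2}\Big)\Big(b^2+\frac{\pi^2}{T_n^2}\Big)=pa^2b^2 .
\]

\begin{thm}\label{exist}
For every $T>T_n$, equation \eqref{ode} has a positive, nonconstant, $2T$-periodic solution.
\end{thm}

In \cite{GHWW} this is obtained for large $T$ by a mountain pass argument. We minimize a Sobolev quotient and test the constant with a cosine. This is the classical approach to the Yamabe problem on $S^1\times S^{n-1}$ \cite{S}; see \cite{DDGW,JX} for related constructions in other orders.

The last theorem concerns the metric $g=u^{\frac4{n-4}}|dx|^2$, whose scalar curvature is
\begin{equation}\label{scal}
R_g=\frac{4(n-1)}{n-4}\,u^{-\frac n{n-4}}\Big(-\Delta u-\frac2{n-4}\frac{|\nabla u|^2}u\Big).
\end{equation}

\begin{thm}\label{curv}
Every singular solution of \eqref{pde}, in particular every solution arising from Theorem \ref{exist}, satisfies
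\begin{equation}\label{ineq}
-\Delta u\ge\sqrt{\frac{n(n-4)}{n^2-4}}\;u^{\frac n{n-4}}+\frac2{n-4}\frac{|\nabla u|^2}u\quad\text{in }\R^n\setminus\{0\}.
\end{equation}
Hence $R_g>0$.
\end{thm}

The proof in \cite{GHWW} adapts the infinite iteration of Fazly, Wei and Xu \cite{FWX}; see also \cite{NN} for the H\'enon equation. We instead evaluate the equation at a minimum point of $R_g$. The idea of applying the maximum principle to the scalar curvature through the $Q$-curvature equation is that of Gursky and Malchiodi \cite{GM}.

Theorems \ref{osc}, \ref{exist} and \ref{curv} are proved in Sections 2, 3 and 4, respectively.

\section{Oscillation and periodicity: Proof of Theorem \ref{osc}}

Let $v\in C^4(\R)$ be any positive solution of \eqref{ode}, and put $z=a^2v-v''$. Then
\begin{equation}\label{sys}
v''=a^2v-z,\qquad z''=b^2z-v^p.
\end{equation}
This system is invariant under translations and reflections of $t$. Below, $c$ denotes positive constants, and $\sgn0=0$.

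\begin{lem}\label{sign}
We have $\sgn v'=\sgn z'$ on $\R$.
\end{lem}

\begin{proof}
Suppose not. After a translation and possibly a reflection, $v'(0)\ge0\ge z'(0)$, and these two numbers are not both zero. Set
\[
w(t)=v(t)-v(-t),\qquad y(t)=z(-t)-z(t).
\]
Then $w(0)=y(0)=0$, the numbers $w'(0),y'(0)$ are nonnegative and not both zero, and
\[
w''=a^2w+y,\qquad y''=b^2y+v(t)^p-v(-t)^p.
\]
If $w'(0)=0$, then $w''(0)=0$ and $w'''(0)=y'(0)>0$. So in any case $w>0$ on a maximal interval $(0,\tau)$. There $y''-b^2y\ge w^p>0$, and variation of constants gives $y>0$. Hence $y'',y',w'',w'$ are all positive on $(0,\tau)$. In particular $w$ cannot return to zero, so $\tau=\infty$, and
\[
w''\ge y>0,\qquad y''\ge w^p\qquad\text{on }(0,\infty).
\]
We now integrate three times from $0$, in the manner of Keller and Osserman:
\begin{align*}
(w'y')'&\ge w'y''\ge w^pw' &&\Longrightarrow& w'y'&\ge cw^{p+1},\\
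(w'^2y)'&\ge w'^2y'\ge cw^{p+1}w' &&\Longrightarrow& w'^2y&\ge cw^{p+2},\\
(w'^4)'&\ge4w'^3y\ge cw^{p+2}w' &&\Longrightarrow& w'^4&\ge cw^{p+3}.
\end{align*}
The last inequality says that the positive function $w^{-\frac{p-1}4}$ has derivative at most $-c$ on $(0,\infty)$. This is impossible.
\end{proof}

\begin{lem}\label{tail}
If $v'$ has no zero in some interval $[t_0,\infty)$, then $v(t)=O(e^{-at})$ as $t\to\infty$.
\end{lem}

\begin{proof}
We work on $[t_0,\infty)$. Let $\kappa=\pm1$ be the sign of $v'$, and let $\theta\in[0,\infty]$ be the limit of $v$.

{\it Step 1: $\theta=0$.} Consider $W=b^2v+z=(a^2+b^2)v-v''$, a combination also used in \cite{GHWW}. By Lemma \ref{sign} and \eqref{ode},
\begin{equation}\label{W}
\kappa W'>0,\qquad W''=v\,(l^{p-1}-v^{p-1}).
\end{equation}
Suppose that $\theta>0$. If $\kappa(\theta-l)>0$, then $\kappa W''\le-c$ for large $t$, contradicting $\kappa W'>0$. If $\kappa(\theta-l)\le0$, then $\theta$ is finite and $\kappa(v-l)<0$, so $\kappa W$ is increasing and convex. Thus $\kappa W\to\infty$ and $\kappa v''\to-\infty$, contradicting $\kappa v'>0$. Therefore $\theta=0$ and $\kappa=-1$.

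{\it Step 2: the rate.} By Lemma \ref{sign}, $z$ is decreasing. So $v''=a^2v-z$ has a limit in $(-\infty,\infty]$, and this limit is $0$ because $v$ is bounded. Hence $z$ decreases to $0$. Consequently $Y=(b^2-a^2)v+z$ decreases to $0$, and
\[
Y\ge v,\qquad Y''=a^2Y-v^p.
\]
The function $P=aY'+a^2Y-v^p$ is bounded above, and $P'=aP-(v^p)'\ge aP$. It follows that $P\le0$, so $aY'+a^2Y\le Y^p$. For $X=Y^{1-p}$ this reads
\[
X'\ge4(X-a^{-2}).
\]
Since $X\to\infty$, we get $X\ge ce^{4t}$ for large $t$. Thus $v\le Y=O(e^{-at})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
By Theorem \ref{lin}, $u$ is radial, so $v$ solves \eqref{ode}.

Suppose that $v'$ has no zero near $-\infty$. Lemma \ref{tail}, applied to $v(-t)$, shows that $u=e^{-at}v$ is bounded near the origin. A bounded singularity is removable. Indeed, cutting off a test function in a ball of radius $\rho$ produces an error $O(\rho^{n-4})$, so \eqref{pde} holds in the sense of distributions on $\R^n$, and the interior $L^q$ and Schauder estimates give $u\in C^4(\R^n)$. This contradicts the hypothesis.

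Hence $v'$ has two zeros $t_1<t_2$. By Lemma \ref{sign}, $v'''=a^2v'-z'$ also vanishes at these points. Uniqueness for the initial value problem gives $v(2t_i-t)=v(t)$ for $i=1,2$, so $v$ has period $2(t_2-t_1)$.

Finally, integrating \eqref{ode} over a period gives
\[
\int v\,(v^{p-1}-l^{p-1})\,dt=0 .
\]
Unless $v\equiv l$, the function $v-l$ therefore takes both signs in every period. Since $u-u_s=e^{-at}(v-l)$, the theorem follows.
\end{proof}

\section{Periodic solutions of \eqref{ode}: Proof of Theorem \ref{exist}}

We shall use that, for $\mu>0$, a periodic $C^2$ function $f$ with $\mu^2f-f''=h$ is given by
\begin{equation}\label{conv}
f(t)=\frac1{2\mu}\int_\R e^{-\mu|t-s|}h(s)\,ds .
\end{equation}
In particular, $f>0$ if $h\ge0$ and $h\not\equiv0$.

\begin{proof}[Proof of Theorem \ref{exist}]
On $H^2(\R/2T\mathbb Z)$ consider
\[
I(\varphi)=\frac{\int_{-T}^T\big(\varphi''^2+(a^2+b^2)\varphi'^2+a^2b^2\varphi^2\big)\,dt}{\big(\int_{-T}^T\varphi_+^{p+1}\,dt\big)^{2/(p+1)}},\qquad \varphi_+\not\equiv0 .
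\]
The numerator is the square of an equivalent norm, and $H^2$ embeds compactly in $C^0$. So $I$ attains a positive minimum. A suitable positive multiple $v$ of a minimizer solves \eqref{ode} weakly with right-hand side $v_+^p$, and hence is of class $C^4$. Apply \eqref{conv} first to $z=a^2v-v''$, which satisfies $b^2z-z''=v_+^p$, and then to $v$. We obtain $z>0$ and $v>0$.

If $v$ were constant, then $1$ would minimize $I$. But with $\omega=\pi/T$,
\[
\frac{I(1+\varepsilon\cos\omega t)}{I(1)}=1+\frac{\varepsilon^2}2\Big(\frac{(a^2+\omega^2)(b^2+\omega^2)}{a^2b^2}-p\Big)+o(\varepsilon^2),
\]
which is less than $1$ for small $\varepsilon\ne0$ when $T>T_n$. So $v$ is not constant.
\end{proof}

Since this $v$ has a positive minimum, $u=|x|^{-a}v(\log|x|)$ is a singular solution of \eqref{pde}.

\section{The scalar curvature: Proof of Theorem \ref{curv}}

\begin{proof}[Proof of Theorem \ref{curv}]
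By Theorem \ref{osc}, $v$ is periodic. From \eqref{sys} and \eqref{conv} we get $z>0$. Differentiating \eqref{conv} with $f=v$, $h=z$ then gives $|v'|<av$. Thus, setting
\[
k=\frac{v'}{av},\qquad m=1-k^2,\qquad \sigma=m+\frac z{av},\qquad J=v^{-2/a}\sigma,
\]
we have $m>0$, $\sigma>0$ and $J>0$. With $r=e^t$, we have $-\Delta u=r^{-b}(abv-2v'-v'')$ and $|\nabla u|^2/u=r^{-b}(v'-av)^2/v$. Therefore
\begin{equation}\label{J}
-\Delta u-\frac1a\frac{|\nabla u|^2}u=r^{-b}av\sigma=aJ\,u^{\frac n{n-4}} .
\end{equation}
It remains to bound the periodic function $J$ from below.

Let $\eta=v^{2/a}J'$. The definitions give
\[
k'=(a+1)m-\sigma,\qquad m'=2k\big(\sigma-(a+1)m\big),\qquad \sigma'=\eta+2k\sigma .
\]
Differentiating $z=av(\sigma-m)$ twice and using $b=a+2$, we find
\begin{align*}
\frac{z'}{av}&=\eta+k(a\sigma+bm),\\
\frac{z''}{av}&=\eta'+2ak\eta+b^2k^2(\sigma-m)+\big((a+1)m-\sigma\big)(a\sigma+bm).
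\end{align*}
Hence the equation $v^p=b^2z-z''$ becomes
\[
\frac{v^{4/a}}a=a\sigma^2+(2a+3)(2\sigma-bm)m-\eta'-2ak\eta .
\]
At a minimum point of $J$ we have $\eta=0$ and $\eta'\ge0$. Since $(2\sigma-bm)m\le\sigma^2/b$, at that point
\[
\frac{v^{4/a}}a\le\Big(a+\frac{2a+3}b\Big)\sigma^2=\frac{(a+1)(a+3)}b\,\sigma^2 .
\]
As $J>0$, this gives
\[
a\min J\ge\sqrt{\frac{ab}{(a+1)(a+3)}}=\sqrt{\frac{n(n-4)}{n^2-4}} .
\]
Now \eqref{ineq} follows from \eqref{J}, and $R_g>0$ follows from \eqref{scal}.
\end{proof}

\end{document}
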